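# Escape Thresholds and Escape Windows in the Discrete Repulsive $\phi^4$-Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the collapse of a Klein-Gordon chain with a repulsive quartic potential, started from one displaced unit. We first give a necessary and sufficient condition for collapse, valid at all energies. It leads to an explicit single-site criterion which improves the known ones for every coupling and every damping. For weak coupling $\kappa$, we then compute the upper collapse threshold with an error $O(\kappa^6)$, and find that it depends on the damping at order $\kappa^4$. Finally, we determine the critical damping above which this threshold separates collapse from global existence. Below it, and in particular in the Hamiltonian chain, no separating threshold exists: the collapsing amplitudes form at least a constant times $1/\kappa$ separate windows.

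## I. INTRODUCTION

*a. Escape in chains of coupled oscillators.* A chain in a metastable well can leave it without external forcing, once enough energy gathers on a few units [6]. If the potential is unbounded below, the exit may end in finite-time blow-up, which we call escape or collapse. A basic example is the chain
$$\ddot U_n+\gamma\dot U_n-(U_{n+1}-2U_n+U_{n-1})+\omega_d^2(U_n-\beta U_n^3)=0,\qquad n\in\mathbb Z,\tag{1.1}$$
with $\beta,\omega_d>0$, $\gamma\ge0$ and data in $\ell^2\times\ell^2$. The barriers of the on-site potential lie at $\pm1/\sqrt\beta$.

*b. Known conditions for collapse.* Achilleos et al. [1] studied (1.1) for the data $U_n(0)=A\delta_{n,0}$, $\dot U_n(0)=B\delta_{n,0}$. By energy methods, they proved collapse above an explicit amplitude $A_{+,*}$. From simulations they also concluded that a single "true" threshold separates collapse from global existence, and that it is independent of $\gamma$.

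The optimal form of their energy condition is the potential-well criterion of Payne and Sattinger [11]. Recently, Teschl and Zand [12, Theorem 3.4] proved a positive-energy blow-up criterion for the undamped lattice; see [13] for a related continuum result. For the continuum equation, a center-stable manifold forms the boundary of blow-up near the ground state [10], while simulations show more intricate boundaries in other regimes and related models [4,7].

*c. Rescaled model and aims.* Put
$$\kappa=\frac1{2+\omega_d^2}\in\Big(0,\frac12\Big),\qquad g=\gamma\sqrt\kappa,\qquad A_0=\sqrt{\frac{1+2/\omega_d^2}{\beta}},\qquad U_n(t)=A_0u_n(t/\sqrt\kappa).$$
Then (1.1) and the single-site data become
$$\ddot u_n+g\dot u_n+u_n-u_n^3=\kappa(u_{n+1}+u_{n-1}),\tag{1.2}$$
$$u_n(0)=a\,\delta_{n,0},\qquad \dot u_n(0)=b\,\delta_{n,0},\tag{1.3}$$
where $a=A/A_0$ and $b=\sqrt\kappa B/A_0$. The barriers now lie at $\pm\sqrt{1-2\kappa}$.

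For $b=0$, let $\mathcal E$ be the set of amplitudes $a>0$ that lead to escape. Define the lower and upper thresholds
$$a_-=\inf\mathcal E,\qquad a_+=\sup\{a>0:\ a\notin\mathcal E\}.$$
The bound of [1] reads $a_+^2\le1+2\sqrt{\kappa(1-\kappa)}$. We aim to locate $a_\pm$ and to decide when they coincide.

*d. Plan of the paper and main findings.*

- Section II treats arbitrary coupling. We characterize escape through the sup-norm and prove that every $a\ge1$ escapes.
- Section III shows that $a_+=1-\kappa^2/3-\chi(g)\kappa^4+O(\kappa^6)$, with an explicit, strictly decreasing $\chi$.
- Section IV shows that the single threshold breaks up at the critical damping $g\sim\sigma_c\kappa^2$, where $\sigma_c\approx1.060$ is explicit.

Section V contains our conclusions. The proofs are in the appendices.

*e. Notation.* We write $L=\partial_t^2+g\partial_t$, and let $\lambda$ be the positive root of $\lambda^2+g\lambda=2$. The inner product and norm of $\ell^2$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\cdot\|_p$ is the norm of $\ell^p$. Powers of sequences are taken componentwise.

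## II. THE CASE OF ARBITRARY COUPLING

We begin with a criterion that makes no reference to the energy. Set $M_0=\sqrt{1+2\kappa}$.

**Theorem II.1.** *Let $0<\kappa<1/2$ and $g\ge0$. A solution of (1.2) with data in $\ell^2\times\ell^2$ escapes if and only if there are a time $t_0\ge0$ and a site $n$ such that*
$$|u_n(t_0)|=\|u(t_0)\|_\infty>M_0,\qquad u_n(t_0)\dot u_n(t_0)\ge0.\tag{2.1}$$
*Every global solution satisfies $\|u(t)\|_\infty\le\max\{\|u(0)\|_\infty,M_0\}$, and the set of escaping data is open.*

**Proof:** See Appendix A. $\Box$

For a single excited unit the neighbors assist the escape, and a smaller initial amplitude suffices.

**Theorem II.2.** *Let $0<\kappa<1/2$ and $g\ge0$. If $a\ge1$ and $b\ge0$, the solution of (1.2)-(1.3) escapes. Equivalently, the chain (1.1) with single-site data collapses for every $\gamma\ge0$ whenever*
$$\beta A^2\ge1+\frac2{\omega_d^2},\qquad AB\ge0.$$

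**Proof:** See Appendix B. $\Box$

### A. Connection of Theorem II.2 with the earlier criteria

The energy of the data (1.3) is $H=b^2/2+a^2/2-a^4/4$. The criterion of [12] requires $g=0$, $b>0$ and $(1-2\kappa)a^2>4H$. It therefore requires $a^2>1+2\kappa$.

The potential-well criterion requires $a>1$ and $H<d$, where
$$d=\inf_{u\ne0}\frac{\big(\|u\|^2-2\kappa\sum u_nu_{n+1}\big)^2}{4\|u\|_4^4}.$$
The trial sequence $(\dots,0,\kappa,1,\kappa,0,\dots)$ gives $d\le(1-2\kappa^2)^2/4$. Even with the exact depth $d$, this criterion cannot go below $a^2=1+2\kappa\sqrt{1-\kappa^2}$.

Theorem II.2 thus improves these bounds, and that of [1], at every coupling. For $\beta=1$ and $B\downarrow0$, the formulas give the following amplitudes $A$.

| $\omega_d^2$ | Ref. [1] | Ref. [12] | Potential well, at best | Theorem II.2 |
|---|---|---|---|---|
| 1 | 2.414 | 2.236 | 2.210 | 1.732 |
| 10 | 1.365 | 1.183 | 1.183 | 1.095 |

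## III. THE CASE OF WEAK COUPLING

From now on $b=0$. Put $q=\lambda^2/2$, which decreases from $1$ to $0$ as $g$ increases from $0$ to $\infty$, and let
$$\chi(g)=\frac{19}{54}+\frac{6+20q}{3(4-q)(15-4q)}.$$

**Theorem III.1.** *Let $\kappa\le1/25$ and $g\ge0$.*

*(i) The solution with $a=a_+$ is global, and $|u_0(t)-1|\le24\kappa^2$ for all $t\ge0$. For $1-2\kappa\le a<a_+$, the excited unit is pulled back into the well and reaches $u_0=3/4$.*

*(ii) Uniformly in $g\ge0$,*
$$a_+=1-\frac{\kappa^2}3-\chi(g)\kappa^4+O(\kappa^6).\tag{3.1}$$

*(iii) If $0<a<1$ and $(1-a^2)^2>4\kappa^2+12\kappa^3$, the solution is global. In particular, $a_-\ge1-2\kappa$ and $a_-\ge1-\kappa-O(\kappa^2)$.*

**Proof:** See Appendix C. $\Box$

Part (iii) is an instance of the potential-well argument of [11], and is included for use in Section IV.

### A. Discussion on the role of the damping

The function $\chi$ decreases strictly from $\chi(0)=365/594$ to $\chi(\infty)=52/135$. Hence, for fixed $g_1<g_2$ and small $\kappa$, the upper threshold is strictly larger at $g_2$ than at $g_1$.

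So the independence of the damping reported in [1] holds through third order in $\kappa$ and fails at fourth order. The whole effect is only $\frac{227}{990}\kappa^4+O(\kappa^6)$.

## IV. SCENARIOS FOR ESCAPE BELOW THE UPPER THRESHOLD

A unit that has been pulled back crosses the well and approaches the opposite barrier. Its neighbors were set oscillating at $t=0$, and during the crossing they either take energy from it or return energy to it, according to their phase.

This mechanism is analogous to the two-bounce resonance of kink collisions, found numerically in [3] and analyzed by Melnikov integrals for reduced models in [5]. We carry out the corresponding computation rigorously for the infinite lattice. It involves the constants
$$c=\frac{\sqrt2\,\pi}{\sinh(\pi/\sqrt2)}=0.97515\ldots,\qquad D=\frac{2\sqrt2}3,\qquad \sigma_c=\frac{c(2-c)}D\approx1.060,$$
and the function $j(\tau)=2J_1(\tau)/\tau$, where $J_1$ is the Bessel function.

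For $0\le\sigma<\sigma_c$, put $\rho_\sigma=\sqrt{c(2-c)-D\sigma}$, and let $\tau_\sigma$ be the first positive root of $2c\,j(\tau)=c^2+D\sigma$.

**Theorem IV.1.** *(i) Let $\sigma>\sigma_c$. For all sufficiently small $\kappa$ and all $g\ge\sigma\kappa^2$, we have $\mathcal E=(a_+,\infty)$.*

*(ii) Let $0\le\sigma<\sigma_c$ and $g=\sigma\kappa^2$. As $\kappa\to0$, the set $\mathcal E\cap(0,a_+)$ has at least*
$$\frac{\tau_\sigma-o(1)}{2\pi\kappa}$$
*connected components.*

*(iii) Under the assumptions of (ii),*
$$\liminf_{\kappa\to0}\frac{1-a_-}\kappa\ge e^{-2\sqrt2\pi}\rho_\sigma,\qquad \rho_\sigma\le\limsup_{\kappa\to0}\frac{1-a_-}\kappa\le1 .$$
*If $\sigma\ge1/50$, the upper limit equals $\rho_\sigma$.*

**Proof:** See Appendix D. $\Box$

### A. Connection of Theorem IV.1 with the pull-back effect

In the variables of (1.1), the critical damping is
$$\gamma\sim\sigma_c\,(2+\omega_d^2)^{-3/2},\qquad \omega_d\to\infty.$$
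Above it, pull-back implies global existence, and (3.1) is the separating threshold proposed in [1]. Below it, pull-back may be followed by escape over the opposite barrier.

The pull-back interval between the barrier and $a_+$ has length $\kappa+O(\kappa^2)$. In the Hamiltonian case $\rho_0>0.9996$. Along a sequence $\kappa\to0$, escaping amplitudes therefore lie within $0.04\%$ of this length from the barrier.

## V. DISCUSSION AND CONCLUSIONS

We have lowered the sufficient amplitude for collapse to $A_0$ for all parameter values. At weak coupling, the earlier upper bounds for $a_+$ have errors of order $\sqrt\kappa$ (for [1]) and at least of order $\kappa$ (for the criteria of [11,12]). Formula (3.1) has error $O(\kappa^6)$. We have also determined, for small $\kappa$ and away from the critical damping, when a single threshold exists.

Several questions remain open.

- The sharp results concern weak coupling, and the smallness of $\kappa$ in Theorem IV.1 is not quantified.
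- We count only escapes after one crossing of the well. Further crossings may produce more windows.
- We show that the windows are separated by amplitudes with global solutions. We do not show that these amplitudes fill intervals.

## APPENDICES: Proofs of the escape and global existence results

Equation (1.2) is a polynomial differential equation in $\ell^2\times\ell^2$. Its solutions are locally unique, analytic in $t$, and continuous in the data. By Gronwall's inequality, a solution with bounded sup-norm is global.

Solutions with data (1.3) are even in $n$. Write $x=u_0$ and $v=(u_n)_{n\ge1}$. Let $(Sv)_n=v_{n+1}+v_{n-1}$ with $v_0=0$, let $K=1-\kappa S$, and let $e_1=(1,0,\dots)$. Then $\|S\|\le2$ and
$$Lx=x^3-x+2\kappa v_1,\qquad Lv+Kv=v^3+\kappa xe_1.\tag{P.1}$$

We shall use two elementary facts. First, for a scalar function $\varphi$ on an interval $[0,t]$,
$$|\varphi|,\ |L\varphi|\le m\quad\Longrightarrow\quad|\dot\varphi|\le|\dot\varphi(0)|+3m.\tag{P.2}$$
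Indeed, $|\dot\varphi(s)|\le|\dot\varphi(r)|+m(s-r)$ for $r\le s$. Take $r=0$ if $s\le1$. Otherwise, the mean value theorem gives $r\in[s-1,s]$ with $|\dot\varphi(r)|\le2m$.

Second, define the average
$$\langle\varphi\rangle=\lambda\int_0^\infty e^{-\lambda t}\varphi(t)\,dt.$$
If $\varphi$ and $L\varphi$ are bounded, integration by parts gives
$$\langle L\varphi\rangle=2\langle\varphi\rangle-2\varphi(0)-\lambda\dot\varphi(0).\tag{P.3}$$
For a bounded global solution, the first equation of (P.1) then yields
$$2(1-a)-\lambda b=\langle(x-1)^2(x+2)\rangle+2\kappa\langle v_1\rangle.\tag{P.4}$$

Finally, let $y$ solve $Ly=-y$ with $y(0)=1$, $\dot y(0)=0$. Then $|y|\le1$, and $\langle y\rangle=2/3$ by (P.3).

## Appendix A: Proof of Theorem II.1

*Step 1 (An inequality for the sup-norm):* Assume (2.1), and suppose that the solution is global. Put $M(t)=\|u(t)\|_\infty$.

On a compact time interval the orbit is compact in $\ell^2$. So, while $M>0$, it is locally the maximum of finitely many of the analytic functions $\pm u_n$. Hence $M$ is piecewise analytic, and $\dot M$ can only jump upward. By (1.2),
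$$LM\ge M^3-M_0^2M$$
in the sense of distributions.

Thus $e^{gt}\dot M$ is nondecreasing while $M>M_0$. Since $\dot M(t_0+)\ge0$, the function $M$ is nondecreasing on $[t_0,\infty)$. There,
$$LM\ge\delta M^3,\qquad\delta=1-M_0^2/M(t_0)^2>0.\tag{A.1}$$
In particular $\dot M+gM\to\infty$. So $M$ is unbounded, and $M\to\infty$.

*Step 2 (Blow-up):* We use the test function method [9]. Let $\psi\ge0$ be a translate of a fixed nonzero smooth function with support of length one, supported in $(t_0,\infty)$. Then $|(\partial_t^2-g\partial_t)\psi^3|\le C\psi$. Testing (A.1) against $\psi^3$ gives
$$\delta\int(M\psi)^3\le C\int M\psi\le C\Big(\int(M\psi)^3\Big)^{1/3}.$$
This bounds $\int(M\psi)^3$ uniformly over the translates, contradicting $M\to\infty$.

*Step 3 (The converse):* Suppose that $M(t)>\max\{M(0),M_0\}$ for some $t$. Then (2.1) holds at the first time $M$ reaches this value. Every escaping solution has such a $t$, because its sup-norm is unbounded. The existence of such a $t$ is therefore equivalent to escape, and it is an open condition on the data. $\Box$

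## Appendix B: Proof of Theorem II.2

Suppose that the solution is global. Theorem II.1 gives $a\le M_0$ and $\|u(t)\|_\infty\le M_0<\sqrt2$.

*Step 1 (A negative average):* The function $w=x-1$ satisfies
$$Lw=x(1+x)w+2\kappa v_1,\qquad w(0)\ge0,\quad\dot w(0)\ge0.$$
While $x\ge0$, this is a cooperative linear system for $(w,\dot w)$. Consequently, by continuity,
$$v_1\ge0\ \text{on }[0,t]\quad\Longrightarrow\quad x\ge1,\ \ \dot x\ge0\ \text{on }[0,t].\tag{B.1}$$
If $v_1>0$ on $(0,t)$, then also $\dot x>0$ there. This is the case for small $t$, since $v_1(0)=\dot v_1(0)=0$ and $\ddot v_1(0)=\kappa a>0$.

Thus $x\not\equiv1$, and (P.4) gives
$$\langle v_1\rangle<0.\tag{B.2}$$
The next two steps contradict (B.2).

*Step 2 (The range $\kappa\le1/6$):* Multiplying the equation for $v$ by $2\dot v$ and integrating, we get
$$2\kappa\int_0^tx\dot v_1\,ds\ge(Kv,v)-\tfrac12\|v\|_4^4\ge\big(\tfrac12-3\kappa\big)\|v\|^2\ge0.$$
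If $v_1$ had a first positive zero $t$, Step 1 would give
$$\int_0^tx\dot v_1\,ds=-\int_0^t\dot xv_1\,ds<0.$$
Hence $v_1>0$ for all $t>0$, contrary to (B.2).

*Step 3 (The range $\kappa>1/6$):* Let $\Gamma$ solve $L\Gamma=-\Gamma$ with $\Gamma(0)=0$, $\dot\Gamma(0)=1$. It is nonnegative on $[0,t_g)$, where $t_g=\infty$ for $g\ge2$, and $t_g=\pi/\nu$ with $\nu=\sqrt{1-g^2/4}$ for $g<2$. By Duhamel's formula,
$$v=\Gamma*\big[(v^2+\kappa S)v+\kappa xe_1\big].$$

Regard $v^2$ as a given nonnegative coefficient. Volterra iteration shows that $v\ge0$ as long as $t<t_g$ and $x$ has remained nonnegative. By (B.1) and continuity, $x\ge1$ and $v\ge0$ on all of $[0,t_g)$. There,
$$v_1\ge\kappa\,\Gamma*1=\kappa(1-y).$$
For $t\ge t_g$ we have $v_1\ge-M_0\ge\kappa(1-y)-(1+3\kappa)$. Therefore
$$\langle v_1\rangle\ge\frac\kappa3-(1+3\kappa)e^{-\lambda t_g}.$$

For $g<2$, the Cauchy-Schwarz inequality gives
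$$\frac g2+\frac{2\nu}{\sqrt3}\le\sqrt{\frac{3g^2}4+2\nu^2}=\frac g2+\lambda.$$
So in all cases $e^{-\lambda t_g}\le e^{-2\pi/\sqrt3}<1/37$. As $\kappa>3/28$, we obtain $\langle v_1\rangle>0$, again contrary to (B.2). $\Box$

## Appendix C: Proof of Theorem III.1

*Step 1 (Energies and trapping):* Define
$$h=\tfrac12\dot x^2-\tfrac14(1-x^2)^2,\qquad G=\|\dot v\|^2+(Kv,v)-\tfrac12\|v\|_4^4-2\kappa xv_1,\qquad E=h+G.$$
By (P.1),
$$\dot h=-g\dot x^2+2\kappa v_1\dot x,\qquad\dot G=-2g\|\dot v\|^2-2\kappa v_1\dot x.\tag{C.1}$$
Thus $\dot E\le-g\dot x^2$, and $E(0)=h(0)=-(1-a^2)^2/4$.

Consider the box $\mathcal B=\{|x|<1,\ \|v\|<1\}$. On its closure, with $r=\|v\|$,
$$G\ge(1-2\kappa-r^2/2)r^2-2\kappa r.$$
If $r=1$, then $E\ge1/4-4\kappa>0$. If $|x|=1$, then $E\ge G$. Here $G\ge0$ for $r\ge5\kappa$, while for $r\le5\kappa$
$$G\ge(1-\tfrac52\kappa)r^2-2\kappa r\ge-\kappa^2-3\kappa^3.$$
Hence $E\ge-\kappa^2-3\kappa^3$ on the boundary of $\mathcal B$, and
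$$(x,v)\in\mathcal B\ \text{ and }\ E<-\kappa^2-3\kappa^3\ \text{ at some time}\quad\Longrightarrow\quad\text{global existence}.\tag{C.2}$$
At $t=0$ this proves (iii). In the remaining steps, $1-2\kappa\le a\le1+\kappa$.

*Step 2 (A bound for the other units):* Call $[0,t]$ *admissible* if $|x|\le1+2\kappa$ on it, and the integral of $|\dot x|$ over $\{s\le t:|x(s)|<1-2\kappa\}$ is at most $3$. On such an interval we claim that
$$R:=(\|v\|^2+\|\dot v\|^2)^{1/2}\le12\kappa,\qquad|2\kappa v_1|\le F:=24\kappa^2<\kappa.\tag{C.3}$$

As long as $\|v\|\le1/2$, we have
$$G\ge\tfrac34R^2-3\kappa R\ge\tfrac12R^2-9\kappa^2.$$
So $Y=(G+10\kappa^2)^{1/2}$ satisfies $R\le\sqrt2\,Y$ and, by (C.1), $\dot Y\le\sqrt2\,\kappa|\dot x|$.

Whenever $\big||x|-1\big|\le2\kappa$, and in particular at $t=0$, we have $G\le-h\le5\kappa^2$, so $Y<4\kappa$. Integrating from the last such time gives $Y\le(4+3\sqrt2)\kappa$. Thus $R<12\kappa<1/2$, and continuity proves (C.3).

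*Step 3 (Visits to the barriers):* A *visit* is a maximal time interval on which $|x|\in I:=(3/4,1+2\kappa)$. During a visit, $w=|x|-1$ satisfies
$$Lw=w(1+w)(2+w)\pm2\kappa v_1.$$
Since $(1+w)(2+w)\ge21/16$, on admissible intervals we have
$$L|w|\ge\tfrac5{16}|w|\qquad\text{when }|w|\ge F.\tag{C.4}$$

We say that the unit is *committed* once $|w|\ge F$ and $w\dot w\ge0$. From then on, $e^{gt}\frac d{dt}|w|$ increases strictly, and $\frac d{dt}|w|+g|w|$ grows at least linearly. So $|x|$ moves monotonically to an endpoint of $I$, which it reaches in finite time with nonzero velocity. Conversely, every exit is preceded by commitment.

It follows that a visit contributes at most $1/2$ to the integral in Step 2. We shall follow solutions through at most two visits, joined by a monotone crossing of $[-3/4,3/4]$. The integral is then at most $5/2$. By continuity, all the intervals we use are admissible.

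For each of these visits there are three possibilities.

- *Outward exit*, at $|x|=1+2\kappa$. The solution escapes by Theorem II.1.
- *Inward exit*, at $|x|=3/4$.
- *No exit.* The solution is bounded, hence global.

Exits are transversal, so the first two possibilities are open conditions on $a$.

Consider the first visit. At $a=1-2\kappa$ and at $a=1+\kappa$ the unit is committed at $t=0$, and it exits inward and outward, respectively. By connectedness, some amplitude $a_*$ between them has no exit. For any such amplitude $|w|<F$ for all time, since otherwise the unit would become committed.

*Step 4 (Weighted estimates, uniform in $g$):* Let $\mu>0$ solve $\mu^2+g\mu=1$. For scalar or $\ell^2$-valued functions put
$$\|\varphi\|_*^2=2\mu\int_0^\infty e^{-2\mu t}|\varphi|^2dt.$$
Since $\sqrt2\le\lambda/\mu\le2$, the Cauchy-Schwarz inequality gives $\langle|\varphi|\rangle\le2\|\varphi\|_*$. For functions bounded together with two derivatives, we claim that
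$$\|V\|_*\le\tfrac12\|(L+1)V\|_*\quad\text{if }V(0)=\dot V(0)=0,\tag{C.5}$$
$$\|W\|_*\le\|(L-2)W\|_*\quad\text{if }\dot W(0)=0.\tag{C.6}$$

Estimate (C.5) follows from Plancherel's theorem, because for $z=\mu+i\xi$
$$|z^2+gz+1|^2=(2-\xi^2)^2+(g^2+4)\xi^2\ge4.$$
For (C.6), set $Z=e^{-\mu t}W$. Then $\dot Z(0)=-\mu Z(0)$ and
$$f:=e^{-\mu t}(L-2)W=\ddot Z+(2\mu+g)\dot Z-Z.$$
Multiplication by $-Z$ and integration give
$$\int_0^\infty(\dot Z^2+Z^2)\,dt+\frac g2Z(0)^2=-\int_0^\infty fZ\,dt,$$
which implies (C.6).

*Step 5 (Uniqueness of $a_*$):* Let $(x,v)$ and $(\tilde x,\tilde v)$ both have no exit from the first visit. Their difference $(W,V)$ satisfies
$$(L-2)W=(x^2+x\tilde x+\tilde x^2-3)W+2\kappa V_1,$$
$$(L+1)V=(\kappa S+v^2+v\tilde v+\tilde v^2)V+\kappa We_1.$$
The coefficient of $W$ on the right of the first line has modulus at most $6F+3F^2<1/4$. The operator acting on $V$ on the right of the second has norm at most $2\kappa+3/4<1$.

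By (C.5), $\|V\|_*\le\kappa\|W\|_*$. By (C.6), $\|W\|_*\le(1/4+2\kappa^2)\|W\|_*$. Hence $W=0$, and $a_*$ is unique.

By connectedness, the exit is inward on $[1-2\kappa,a_*)$ and outward on $(a_*,1+\kappa]$. Together with Theorem II.2, this gives $a_*=a_+$ and proves (i).

*Step 6 (Expansion of the threshold):* Let $a=a_+$. Uniformly in $t$ and $g$, we have $w=O(\kappa^2)$ and $\|v\|=O(\kappa)$. For $n\ge2$,
$$(L+1)v_n=\kappa(v_{n+1}+v_{n-1})+v_n^3.$$
So (C.5) gives $\|v_n\|_*=O(\kappa^2)$ for $n\ge2$, and then $\|v_3\|_*=O(\kappa^3)$. Next,
$$(L+1)\big[v_1-\kappa(1-y)\big]=\kappa w+\kappa v_2+v_1^3,$$
$$(L-2)\big[w-\kappa^2(\tfrac23y-1)\big]=3w^2+w^3+2\kappa\big[v_1-\kappa(1-y)\big].$$
By (C.5) and (C.6),
$$\|v_1-\kappa(1-y)\|_*=O(\kappa^3),\qquad\|w-\kappa^2(\tfrac23y-1)\|_*=O(\kappa^4).$$

Write $m_k=\langle y^k\rangle$. Combining these estimates with the uniform bounds, we obtain
$$\langle w\rangle=-\tfrac59\kappa^2+O(\kappa^4),\qquad\langle w^2\rangle=\tfrac19(1+4m_2)\kappa^4+O(\kappa^6),$$
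$$\langle v_1^3\rangle=(3m_2-m_3-1)\kappa^3+O(\kappa^5),\qquad\langle v_2^3\rangle=O(\kappa^4).$$
Applying (P.3) to $v_2$ gives $3\langle v_2\rangle=\kappa^2/3+O(\kappa^4)$. Applying it to $v_1$ gives
$$3\langle v_1\rangle=\kappa\big(1+\langle w\rangle+\langle v_2\rangle\big)+\langle v_1^3\rangle=\kappa+\big(3m_2-m_3-\tfrac{13}9\big)\kappa^3+O(\kappa^5).$$
Substitution in (P.4) yields
$$1-a_+=\frac{\kappa^2}3+\Big(\frac{5m_2-m_3}3-\frac{17}{54}\Big)\kappa^4+O(\kappa^6).\tag{C.7}$$

To find the moments, put $m_{k,l}=\langle y^k\dot y^l\rangle$. Averaging the derivative of $y^k\dot y^l$ gives
$$(\lambda+lg)\,m_{k,l}=\lambda\delta_{l,0}+k\,m_{k-1,l+1}-l\,m_{k+1,l-1}.$$
We solve these linear systems for $k+l=2$ and $k+l=3$, using $\lambda^2=2q$ and $\lambda g=2-2q$. The result is
$$m_2=\frac2{4-q},\qquad m_3=\frac{24+2q-8q^2}{(4-q)(15-4q)}.$$
With these values, (C.7) is (3.1). $\Box$

## Appendix D: Proof of Theorem IV.1

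By Theorem III.1, it suffices to consider $a\in[1-2\kappa,a_+)$. In Steps 1-4 we assume that $\kappa$ is small and $g=O(\kappa^2)$. The estimates there are uniform in $a$.

*Step 1 (Crossing the well):* Let $t_0$ be the first time with $x\le1-F$. If $t_0>0$, then $|x-1|\le F$ on $[0,t_0]$, because the first exit is inward. In that case (P.2) gives $\dot x=O(\kappa^2)$ on $[0,t_0]$. Whether or not $t_0>0$,
$$h(t_0)=h(0)+O(\kappa^4)=O(\kappa^2).$$

The unit is committed at $t_0$, so $\dot x<0$ until $x$ has passed $3/4$. Let $t_1>t_0$ be the first time at which $\dot x=0$ or $x=-1+F$.

On $[t_0,t_1)$ we have $\dot h\le F|\dot x|$. Hence $h$ is bounded above and $\dot x$ is bounded. By (C.1),
$$|\dot h|\le C\kappa^2|\dot x|,\qquad\text{and so}\qquad\dot x^2=\tfrac12(1-x^2)^2+O(\kappa^2).\tag{D.1}$$
Thus $x$ crosses $0$ transversally at a time $T=T(a)$, and then crosses $-3/4$ transversally to begin its second visit. Both times are continuous in $a$.

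By (C.4), $Lx\ge5F/16$ for $-1+F\le x\le-3/4$, so $t_1$ is finite. By (D.1), $x(t_1)=-1+O(\kappa)$.

*Step 2 (Energy exchange): Every sequence of parameters with $\kappa\to0$ and $g/\kappa^2\to\sigma$ has a subsequence along which*
$$\frac{h(t_1)-h(0)}{\kappa^2}\to2cp-c^2-D\sigma\qquad\text{for some }p\in[-1,1].\tag{D.2}$$

This is a computation of Melnikov type [8]. By (D.1),
$$x(T+s)\to X(s):=-\tanh(s/\sqrt2)\quad\text{in }C^1_{\rm loc}(\mathbb R).$$
By (C.3) and (P.1), the functions $v_1(T+s)/\kappa$ are locally bounded in $C^2$. A subsequence converges in $C^1_{\rm loc}$ to a solution of $\eta''+\eta=X$. For some constants $p,\tilde p$, therefore,
$$\eta(s)=X(s)-\int_{-\infty}^s\cos(s-r)X'(r)\,dr-p\cos s-\tilde p\sin s.\tag{D.3}$$

By (D.1), the change of $h/\kappa^2$ over $[t_0,T-\ell]$ and $[T+\ell,t_1]$ is at most $C(1-|X(\ell)|)+o(1)$. We integrate (C.1), let $\kappa\to0$, and then let $\ell\to\infty$. This gives
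$$\frac{h(t_1)-h(0)}{\kappa^2}\to2\int_{\mathbb R}\eta X'\,ds-\sigma\int_{\mathbb R}X'^2ds.$$
Now $\int X'^2=D$, $\int XX'=0$ and $\int X'e^{is}ds=-c$. By symmetry,
$$2\iint_{r<s}\cos(s-r)X'(r)X'(s)\,dr\,ds=c^2.$$
These identities give the limit in (D.2).

It remains to bound $p$. By (C.3) and $E\le h(0)$,
$$\dot v_1^2+(v_1-\kappa x)^2-\kappa^2x^2-C\kappa^3\le G\le h(0)-h.$$
At time $T-\ell$, after division by $\kappa^2$, this yields in the limit
$$\eta'(-\ell)^2+\big(\eta(-\ell)-X(-\ell)\big)^2\le1+C\big(1-X(-\ell)\big).$$
Letting $\ell\to\infty$ in (D.3), we find $p^2+\tilde p^2\le1$.

*Step 3 (The phase of the neighbors): If $\kappa T$ stays bounded along the subsequence, then*
$$j(\kappa T)\cos T\to p.\tag{D.4}$$

On $[0,T]$ we have $\ddot v+Kv=\kappa xe_1+O(\kappa^3)$ in $\ell^2$. Since $T=O(1/\kappa)$, Duhamel's formula and an integration by parts give
$$v(t)=\kappa K^{-1}\Big[x(t)-a\cos(t\sqrt K)-\int_0^t\cos\big((t-r)\sqrt K\big)\dot x(r)\,dr\Big]e_1+O(\kappa^2).$$
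We have $\sqrt K=1-\kappa S/2+O(\kappa^2)$. The spectral measure of $S/2$ at $e_1$ is $\frac2\pi\sqrt{1-\xi^2}\,d\xi$ on $[-1,1]$, and its Fourier transform is $j$. Hence
$$(e_1,\cos(t\sqrt K)e_1)=j(\kappa t)\cos t+O(\kappa).$$

By Step 1, $\int_0^t|\dot x|\le1-x(t)+O(\kappa)$. It follows that
$$\big|v_1(t)/\kappa-1+j(\kappa t)\cos t\big|\le C|1-x(t)|+O(\kappa).$$
Take $t=T-2\pi N$ with $N$ a positive integer. Let $\kappa\to0$ and then $N\to\infty$. Since $\eta(-2\pi N)\to1-p$, we obtain (D.4).

*Step 4 (Outcome of the second visit):* Suppose that $h(t_1)/\kappa^2$ has a positive limit. Then $\dot x(t_1)\ne0$, so $x(t_1)=-1+F$. While $x$ decreases by a further $2F$, (C.1) shows that $h$ changes by $O(\kappa^4)$. Since $\dot x^2\ge2h$, the unit reaches $-1-F$ with negative velocity. It is then committed, and the exit is outward.

Suppose instead that the limit is negative. At $x=-1+F$ we would have $h\ge-F^2$, so $x(t_1)>-1+F$ and $\dot x(t_1)=0$. The unit is committed and exits inward at some time $t_2$.

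On $[t_1,t_2]$ the motion is monotone, so (D.1) holds again. Therefore
$$\int_{t_0}^{t_2}\dot x^2dt\to\Big(\int_{-1}^1+\int_{-1}^{-3/4}\Big)\frac{1-x^2}{\sqrt2}\,dx=D+\frac{11}{192\sqrt2}>D+0.04.$$
At time $t_2$ the chain is in $\mathcal B$, and for small $\kappa$
$$E(t_2)\le h(0)-(D+0.04)\,g.\tag{D.5}$$

*Step 5 (A necessary condition for escape, and part (i)):* Consider escaping amplitudes $a<a_+$ with $\kappa\to0$, $(1-a)/\kappa\to\rho$ and $g/\kappa^2\to\sigma\in[1/50,\infty)$. We claim that
$$\rho^2+D\sigma\le c(2-c).\tag{D.6}$$

Suppose not. Since $h(0)/\kappa^2\to-\rho^2$, (D.2) shows that $h(t_1)/\kappa^2$ has a negative limit along a subsequence. Then (D.5) gives
$$\limsup\frac{E(t_2)}{\kappa^2}\le-c(2-c)-0.0008<-1,$$
because $1-c(2-c)=(1-c)^2<0.000625$. By (C.2) these solutions are global, a contradiction.

Now suppose that (i) fails for some $\sigma>\sigma_c$. Then there are escaping amplitudes $a<a_+$ with $\kappa\to0$ and $g\ge\sigma\kappa^2$. We first show that $g=O(\kappa^2)$.

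At the end of the first visit the chain is in $\mathcal B$. By (C.2) and the monotonicity of $E$, we have $-2\kappa^2\le E\le0$ throughout that visit. Hence $g\int\dot x^2dt\le2\kappa^2$ over the visit.

Also $G=O(\kappa^2)$ by (C.3), so $h=O(\kappa^2)$, uniformly in $g$. Thus $|\dot x|$ is bounded below by a positive constant while $3/4\le x\le7/8$, and so is $\int\dot x^2dt$. This gives $g=O(\kappa^2)$.

Along a subsequence, $(1-a)/\kappa$ converges and $g/\kappa^2$ has a finite limit exceeding $\sigma_c$. This contradicts (D.6), and (i) follows.

*Step 6 (The windows, part (ii)):* If $a\le1-F$, then (C.4), with $g\le1$, gives $|w(t)|\ge\frac12Fe^{t/4}$ during the first visit. So $T(a)=O(\log(1/\kappa))$. Consequently, $T(a)\ge\kappa^{-1/2}$ implies $a>1-F$ and $h(0)=O(\kappa^4)$.

By continuous dependence and Theorem III.1(i), $T(a)\to\infty$ as $a\uparrow a_+$. Fix $0<\tau<\tau_\sigma$. For each integer $k$ with $\kappa^{-1/2}\le k\pi\le\tau/\kappa$, let $a_k$ be the smallest amplitude in $[1-2\kappa,a_+)$ with $T(a_k)=k\pi$. These amplitudes exist and increase with $k$, since $T$ is continuous.

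On $[0,\tau]$, the function $2cj-c^2-D\sigma$ has a positive minimum. By (D.2) and (D.4), $h(t_1)/\kappa^2$ is positive at $a_k$ for even $k$ and negative for odd $k$, and is bounded away from zero for small $\kappa$. This is uniform in $k$, since Steps 2 and 3 apply to every sequence.

By Step 4, the second visit ends outward for even $k$ and inward for odd $k$. Both conditions are open. Hence each interval $(a_k,a_{k+1})$ contains an amplitude with no exit from the second visit, and its solution is global.

The amplitudes $a_k$ with even $k$ therefore lie in distinct components of $\mathcal E$. Their number is $(\tau-o(1))/(2\pi\kappa)$. Letting $\tau\uparrow\tau_\sigma$ proves (ii).

*Step 7 (The lower threshold, part (iii)):* Let $(1-a)/\kappa$ stay in a compact subset of $(0,2)$. Then $t_0=0$ for small $\kappa$, and the first estimate of (D.1) gives, on $[0,T]$,
$$\dot x^2=\tfrac12(a^2-x^2)(2-a^2-x^2)+O\big(\kappa^2(a-x)\big).$$
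The first term is at least a constant times $\kappa(a-x)$, so the relative error is $O(\kappa)$.

Let $\mathbf K(m)$ be the complete elliptic integral of the first kind with parameter $m$. It satisfies $\mathbf K(m)=\log(4/\sqrt{1-m})+o(1)$ as $m\uparrow1$. Integrating $dx/|\dot x|$, we find
$$T=\big(1+O(\kappa)\big)\sqrt{\frac2{2-a^2}}\ \mathbf K\Big(\frac{a^2}{2-a^2}\Big)=\frac1{\sqrt2}\log\frac4{1-a}+o(1).$$

Fix $0<\rho<\rho_\sigma$, and put $\alpha_k=1-4e^{-2\sqrt2\pi k}$. For each small $\kappa$, choose the integer $k$ with
$$e^{-2\sqrt2\pi}\rho<\frac{1-\alpha_k}\kappa\le\rho.$$
Then $T(\alpha_k)=2\pi k+o(1)$ and $\kappa T\to0$, so $p=1$ by (D.4). By (D.2),
$$\liminf h(t_1)/\kappa^2\ge\rho_\sigma^2-\rho^2>0.$$
Hence $\alpha_k\in\mathcal E$ for small $\kappa$, by Step 4.

Along the sequence $\kappa=(1-\alpha_k)/\rho$, the ratio $(1-\alpha_k)/\kappa$ equals $\rho$. Letting $\rho\uparrow\rho_\sigma$ gives both lower bounds in (iii). The upper bound $1$ follows from Theorem III.1(iii). For $\sigma\ge1/50$, the upper bound $\rho_\sigma$ follows from (D.6). $\Box$
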